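\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diffh}{\widehat{\mathrm{Diff}}(\C^{n},0)}
\newcommand{\Oh}{\hat{\mathcal O}_{n}}
\newcommand{\mh}{\hat{\mathfrak m}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Algebraic families of diffeomorphisms]{Algebraic families and finite dimensional groups of local diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC class. Primary: 32H50, 37C85; Secondary: 20G20, 20F18}
\thanks{Keywords: formal diffeomorphism, intersection multiplicity, polycyclic group, nilpotent group}
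\maketitle

\section*{Abstract}
Rib\'on proved that a group of formal diffeomorphisms is finite dimensional, and has
uniformly bounded local intersection multiplicities, if it is virtually polycyclic, or
if it is virtually nilpotent and generated by finitely many cyclic and one-parameter subgroups.
We give a short proof that parametrizes the Zariski-closure of the group by a single affine
variety. The main tools are the Jordan form of a matrix, Chevalley's theorem on images of morphisms
and Hilbert's basis theorem.

\section{Introduction}
Let a group of local diffeomorphisms move a germ of variety $V$ while a second germ $W$ stays fixed.
One would like to know for which groups the multiplicities $(\phi(V),W)$ remain bounded.
The question goes back to Shub and Sullivan \cite{SS}, who bounded the indices of the iterates of a
$C^{1}$ map at a fixed point that is isolated for all of them. Such an index is the intersection
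number of a graph with the diagonal.

We work in the group $\diffh$ of formal diffeomorphisms, which contains the local biholomorphisms.
Given ideals $I,J$ of $\Oh=\C[[z_1,\ldots,z_n]]$ and $\phi \in \diffh$, put
\[ (I,J)=\dim_{\C} \Oh/(I+J), \qquad \phi^{*}(I)=\{ f \circ \phi : f \in I \}. \]
Following \cite{Rib2}, a group $G \subset \diffh$ has the {\it uniform intersection property}
if, for every pair $I,J$, the finite values of $\phi \mapsto (\phi^{*}(I),J)$ on $G$ are bounded.

Arnold treated the iterates of one map by means of the Skolem--Mahler--Lech theorem.
\begin{teo}[{\cite[Theorem 1]{Arn}}]
For a local biholomorphism $\phi$ and germs of submanifolds $V,W$ of complementary dimension, the
numbers $(\phi^{j}(V),W)$, $j \in \Z$, are bounded provided that they are all finite.
\end{teo}
Seigal and Yakovenko replaced the arithmetic by a noetherianity argument, and Binyamini carried
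their method beyond commutative groups.
\begin{teo}[{\cite[Theorem 1]{SY}, \cite[Theorem 5]{Bin}}]
The uniform intersection property holds for the abelian subgroups of $\diffh$ generated by finitely
many cyclic and one-parameter subgroups. It also holds for the image of a morphism of Lie groups
$L \to \diffh$ if $L$ has finitely many connected components.
\end{teo}
Rib\'on \cite{Rib} assigned a dimension to every subgroup $G$ of $\diffh$, through the
Zariski-closures of its groups of jets (Definition \ref{def:dim}). His main result is the following.
\begin{teo}[{\cite[Theorem 1.6]{Rib}}]
\label{teo:main}
Suppose that a subgroup $G$ of $\diffh$ satisfies one of these conditions:
\begin{itemize}
\item $G$ is virtually polycyclic;
\item $G$ is virtually nilpotent, and finitely many of its cyclic and one-parameter subgroups generate it.
\end{itemize}
Then $G$ is finite dimensional and has the uniform intersection property.
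\end{teo}
The purpose of this paper is to give a simpler proof of Theorem \ref{teo:main}.
The original proof, the only one we know of, rests on the structure of the Zariski-closure
$\overline{G}$ as a pro-algebraic group. Cyclic groups are analyzed through the Jordan decomposition of
formal diffeomorphisms, formal linearization and infinitesimal generators
\cite[Lemma 2.7, Proposition 3.3]{Rib}. Flows are reduced to cyclic groups by decomposing the vector
field and choosing a non-resonant time \cite[Proposition 3.4]{Rib}. The dimension is then followed
along a tower of extensions \cite[Theorem 4.1]{Rib}. Finally, a Lie algebra argument identifies
$\overline{G}$ with a group of jets, and this supplies a noetherian ring \cite[Proposition 3.2]{Rib}.

Our proof of Theorem \ref{teo:main} uses none of these steps. Call {\it algebraic family} a map from
an affine variety to $\diffh$ whose Taylor coefficients are regular functions. We show the following
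directly.
\begin{teo}
\label{teo:fam}
Let $G$ be a subgroup of $\diffh$ and $\psi_1,\ldots,\psi_m \in G$. Suppose that the set
$\langle \psi_1 \rangle \cdots \langle \psi_m \rangle$ is dense in $G$ (Definition \ref{def:clos}).
Then $\dim G \leq m(n+1)$, and $\overline{G}$ is the image of an algebraic family.
\end{teo}
The whole argument has four steps.
\begin{itemize}
\item A cyclic group lies in an algebraic family, and hence so does a product of cyclic groups.
\item If the product is dense, the family covers a dense open subset of the closure of every group of
jets. The composition of two copies of the family then covers everything.
\item The groups of Theorem \ref{teo:main} contain dense products of cyclic groups.
For a flow it is enough to keep the times $1$ and $\sqrt{2}$.
\item Finite multiplicities are bounded along any algebraic family.
\end{itemize}

Several of these ideas are borrowed. The computation behind the first step is due to Arnold
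\cite[Lemma 2]{Arn} (see also \cite[Lemma 5]{SY}), and the last step is the argument of \cite{SY}.
Product decompositions are used to control Taylor coefficients in \cite[Theorem 4]{Bin} and
dimensions in \cite[Proposition 3.5]{Rib}; see \cite{CRRZ} for exponential parametrizations of
products of cyclic matrix groups. Passing to a finitely generated dense subgroup is an idea of
\cite[Lemma 3.4]{Rib}, and only our choice of the subgroup differs. The identity $U \cdot U=L$ for a dense
open subset $U$ of an algebraic group $L$ is classical \cite[I.1.3]{Bor}. Our contribution is to apply
it in all jet spaces with one and the same space of parameters. This parametrizes $\overline{G}$
without any knowledge of its structure.

\section{Groups of formal diffeomorphisms}
We recall the definitions of \cite{Rib} and state the textbook results that we use.
Varieties are complex and may be reducible. Topological terms refer to the Zariski topology unless
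we say otherwise.

\subsection{Jets}
Let $\mh$ be the maximal ideal of $\Oh$, and let $V_k=\mh/\mh^{k+1}$ for $k \geq 1$.
The elements of $\diffh$ are the $n$-tuples $\phi \in \mh \times \cdots \times \mh$ with invertible
linear part $D_0 \phi$. The substitution $f \mapsto f \circ \phi$ induces an operator
$\phi_k \in \GL(V_k)$, and $(\phi \circ \psi)_k=\psi_k \phi_k$.
In the basis of monomials, the entries of $\phi_k$ are polynomials in the Taylor coefficients of
$\phi$ of degree at most $k$, and each of these coefficients is an entry.

A {\it one-parameter subgroup} is the flow $\{\exp(tX)\}$ of a formal vector field $X$ vanishing at $0$,
with $t$ ranging over $\R$ or over $\C$. A complex flow is generated by the real flows of $X$ and $iX$,
so it suffices to consider real time. We only need that $t \mapsto \exp(tX)$ is a homomorphism and that
$t \mapsto \exp(tX)_k$ is continuous in the usual topology.

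\subsection{Zariski-closure and dimension}
\begin{defi}
\label{def:clos}
For a subgroup $G$ of $\diffh$, let $G_k$ be the closure of $\{\phi_k : \phi \in G\}$ in $\GL(V_k)$.
It is a group \cite[I.1.3]{Bor}. The {\it Zariski-closure} of $G$ is the group
\[ \overline{G}=\{ \phi \in \diffh : \phi_k \in G_k \text{ for all } k \geq 1 \}. \]
A subset $S$ of $G$ is {\it dense} in $G$ if $\{\phi_k : \phi \in S\}$ is dense in $G_k$ for all $k$.
\end{defi}
\begin{defi}
\label{def:dim}
We set $\dim G=\sup_k \dim G_k$, and call $G$ {\it finite dimensional} if this number is finite.
\end{defi}
\begin{rem}
\label{rem:trunc}
Preserving the product of $V_k$ is a closed condition on operators. Hence the elements of $G_k$ are
algebra automorphisms, that is, they have the form $\phi_k$ with $\phi \in \diffh$.
Truncation gives a morphism $G_{k+1} \to G_k$ with dense image. So $\dim G_k$ is non-decreasing and
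$\dim G=\lim_k \dim G_k$, which is the definition used in \cite{Rib}.
\end{rem}

\subsection{Standard results}
\begin{enumerate}
\item[(S1)] (Hilbert) In an affine variety, every decreasing sequence of closed subsets is eventually constant.
\item[(S2)] (Chevalley) If a morphism $f: Y \to Z$ of affine varieties has dense image, then
$\dim Z \leq \dim Y$ and $f(Y)$ contains a dense open subset of $Z$ \cite[AG.1.3, AG.10]{Bor}.
\item[(S3)] A finite index subgroup of a finitely generated group is finitely generated
\cite[1.6.11]{Rob}, and a finitely generated nilpotent group is polycyclic \cite[Theorem 17.2.2]{KM}.
\end{enumerate}

\section{Algebraic families of formal diffeomorphisms}
\begin{defi}
An {\it algebraic family} is a map $\Phi: Y \to \diffh$, where $Y$ is an affine variety, such that
$\Phi_k : y \mapsto \Phi(y)_k$ is a morphism $Y \to \GL(V_k)$ for every $k$.
Equivalently, every Taylor coefficient of $\Phi(y)$ is a regular function of $y$.
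\end{defi}
If $\Phi$ and $\Phi'$ are algebraic families, then so is $(y,y') \mapsto \Phi(y) \circ \Phi'(y')$,
since its jets are products of matrices.
\begin{lem}
\label{lem:cyc}
For every $\psi \in \diffh$ there is an algebraic family $\Phi: Q \to \diffh$ such that $\dim Q \leq n+1$ and
$\langle \psi \rangle \subset \Phi(Q) \subset \overline{\langle \psi \rangle}$.
\end{lem}
\begin{proof}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $D_0 \psi$, repeated according to multiplicity.
The operator $\psi_k$ preserves the filtration by powers of $\mh$, and it acts on $\mh^{j}/\mh^{j+1}$ as the
$j$-th symmetric power of the transpose of $D_0 \psi$. So every eigenvalue $\nu$ of $\psi_k$ is a monomial in
$\lambda_1,\ldots,\lambda_n$. On the generalized eigenspace of $\nu$ we have $\psi_k=\nu(Id+N)$ with
$N$ nilpotent, and therefore
\[ \psi_k^{t}=\nu^{t} \sum_{j < \dim V_k} \binom{t}{j} N^{j} \qquad (t \in \Z). \]
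Thus every Taylor coefficient of $\psi^{t}$ is a polynomial in the coordinates of the point
\[ q_t=(t,\lambda_1^{t},\ldots,\lambda_n^{t}) \in \C \times (\C^{*})^{n}. \]
Fix one such polynomial for each coefficient. Their values at a point $q=(x_0,\ldots,x_n)$ are the
coefficients of an $n$-tuple $\Phi(q)$ of elements of $\mh$, and $\Phi(q_t)=\psi^{t}$.

Let $Q$ be the closure of $\{q_t : t \in \Z\}$ in $\C \times (\C^{*})^{n}$.
The conditions $\det D_0 \Phi(q)=x_1 \cdots x_n$ and $\Phi(q)_k \in \langle \psi \rangle_k$ hold at the
points $q_t$. The first is closed, so it holds on $Q$, and $\Phi$ is an algebraic family on $Q$.
The second is then closed in $Q$, so it also holds on $Q$, for every $k$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{teo:fam}]
Compose the families that Lemma \ref{lem:cyc} gives for $\psi_1,\ldots,\psi_m$. The result is an
algebraic family $\Theta: P \to \diffh$ with $\dim P \leq m(n+1)$ and
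\[ \langle \psi_1 \rangle \cdots \langle \psi_m \rangle \subset \Theta(P) \subset \overline{G}. \]
By hypothesis $\Theta_k : P \to G_k$ has dense image for every $k$. By (S2), $\dim G_k \leq m(n+1)$, which is
the first assertion, and $\Theta_k(P)$ contains a dense open subset $U_k$ of $G_k$.

For any $A \in G_k$ the dense open sets $U_k$ and $A U_k^{-1}$ meet, so $A \in U_k U_k$.
Hence the algebraic family
\[ \Psi : P \times P \to \overline{G}, \qquad \Psi(p,q)=\Theta(q) \circ \Theta(p), \]
satisfies $\Psi_k(P \times P)=G_k$ for every $k$.
Given $\phi \in \overline{G}$, the sets $\Psi_k^{-1}(\phi_k)$ are therefore non-empty. They are closed
and decrease with $k$, so they have a common point $y$ by (S1). Then $\Psi(y)$ and $\phi$ have the same jets
of all orders, that is, $\Psi(y)=\phi$.
\end{proof}
\begin{rem}
The closed sets $\Psi_k^{-1}(Id)$ also stabilize. Hence the map $\overline{G} \to G_k$ is bijective for
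large $k$, which is the alternative description of finite dimension in \cite[Proposition 3.2]{Rib}.
\end{rem}

\section{Polycyclic and nilpotent groups}
A group $H$ is {\it polycyclic} if there is a series
$\{1\}=H^{0} \lhd H^{1} \lhd \ldots \lhd H^{r}=H$ with cyclic quotients.
A group is {\it virtually} polycyclic (resp. nilpotent) if some finite index subgroup is polycyclic
(resp. nilpotent).
\begin{lem}
\label{lem:dense}
Every group $G$ as in Theorem \ref{teo:main} has a dense subset of the form
$\langle \psi_1 \rangle \cdots \langle \psi_m \rangle$ with $\psi_1,\ldots,\psi_m \in G$.
\end{lem}
\begin{proof}
Suppose first that $G$ is virtually polycyclic. Write $G=a_1 H \cup \ldots \cup a_s H$, where $H$ has a
series as above, and choose $h_j \in H^{j}$ whose class generates $H^{j}/H^{j-1}$.
Since $H^{j}=\langle h_j \rangle H^{j-1}$, we get
\[ G=\langle a_1 \rangle \cdots \langle a_s \rangle \langle h_r \rangle \cdots \langle h_1 \rangle . \]

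Suppose now that $G$ is virtually nilpotent and generated by elements $g_1,\ldots,g_l$ and real flows
$\{\exp(tX_j)\}$, $1 \leq j \leq e$. Let $\Gamma \subset G$ be generated by the $g_i$ and the elements
$\exp(X_j)$ and $\exp(\sqrt{2}\,X_j)$. It is finitely generated and virtually nilpotent, hence virtually
polycyclic by (S3). By the first case $\Gamma$ is a product of finitely many cyclic subgroups, so it
remains to see that $\Gamma$ is dense in $G$.
The group $\Gamma_k$ is closed in $\GL(V_k)$ for the usual topology, and it contains $\exp(tX_j)_k$ for
$t \in \Z+\sqrt{2}\,\Z$. These times are dense in $\R$, so it contains $\exp(tX_j)_k$ for all real $t$.
Thus $\Gamma_k$ contains the jets of all the generators of $G$, and $\Gamma_k=G_k$.
\end{proof}

\section{Local intersection theory}
The next proposition is the argument of Seigal and Yakovenko \cite{SY}, stated for algebraic families.
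We include the proof.
\begin{pro}
\label{pro:int}
Let $\Psi: Y \to \diffh$ be an algebraic family, and let $I,J$ be ideals of $\Oh$.
Then the finite values of $\mu(y)=(\Psi(y)^{*}(I),J)$ are bounded on $Y$.
\end{pro}
\begin{proof}
Fix $k \geq 1$ and put $B_y=\Oh/(\Psi(y)^{*}(I)+J)$. We claim that
\[ \mu(y)>k \iff \dim B_y/\mh^{k+1}B_y > k . \]
The implication from right to left is clear. If $\dim B_y/\mh^{k+1}B_y \leq k$, then one of the $k+1$ spaces
$\mh^{j}B_y/\mh^{j+1}B_y$, $0 \leq j \leq k$, vanishes. Nakayama's lemma gives $\mh^{j}B_y=0$, and so
$\mu(y)=\dim B_y/\mh^{k+1}B_y \leq k$. This proves the claim.

Let $I_k$ and $J_k$ be the images of $I$ and $J$ in $\Oh/\mh^{k+1}$. The space $B_y/\mh^{k+1}B_y$ is the
cokernel of the linear map
\[ I_k \oplus J_k \to \Oh/\mh^{k+1}, \qquad (f,g) \mapsto f \circ \Psi(y)+g, \]
whose matrix entries are regular functions of $y$. Hence $Z_k=\{ y \in Y : \mu(y)>k \}$ is defined by the
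vanishing of minors, and it is closed. By (S1) there is $k_0$ such that $Z_k=Z_{k_0}$ for all $k \geq k_0$.
Thus $\mu(y)>k_0$ forces $\mu(y)=\infty$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lem:dense} and Theorem \ref{teo:fam}, $G$ is finite dimensional and lies in the image of an
algebraic family. Proposition \ref{pro:int} gives the uniform intersection property.
\end{proof}

\subsection{Other finite dimensional groups}
We close with a complement that was not needed above. Rib\'on also proved that every finite dimensional
group has the uniform intersection property \cite[Theorem 1.5]{Rib}. This follows from
Proposition \ref{pro:int} and the next statement, which is a form of \cite[Proposition 3.2]{Rib} and
can also be proved without Lie algebras.
\begin{pro}
Every finite dimensional subgroup $G$ of $\diffh$ lies in the image of an algebraic family.
\end{pro}
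\begin{proof}
A morphism of complex linear algebraic groups has closed image, and the dimensions of its kernel and
image add up to that of its source \cite[I.1.4]{Bor}. If it is bijective, it is an isomorphism
\cite[Chapter 3.1.4, Theorem 6]{OV}.

Choose $k_0$ with $\dim G_{k_0}=\dim G$. For $k \geq k_0$ the truncation $G_{k+1} \to G_k$ is then
surjective with finite kernel. By Remark \ref{rem:trunc}, an element of the kernel has the form $\phi_{k+1}$ with
$D_0 \phi=Id$. It is unipotent by the eigenvalue computation in Lemma \ref{lem:cyc}, and it has
finite order, so it is trivial. Hence $G_k \to G_{k_0}$ is an isomorphism for all $k \geq k_0$, and every Taylor
coefficient of $\phi \in G$ is a regular function of $\phi_{k_0} \in G_{k_0}$. These functions define an
algebraic family on $G_{k_0}$ whose image contains $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, Bounds for Milnor numbers of intersections in holomorphic dynamical systems,
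in {\it Topological methods in modern mathematics (Stony Brook, NY, 1991)}, Publish or Perish, Houston, 1993, 379--390.

\bibitem{Bin} G.~Binyamini, Finiteness properties of formal Lie group actions,
{\it Transform. Groups} 20 (2015), 939--952.

\bibitem{Bor} A.~Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{CRRZ} P.~Corvaja, A.~Rapinchuk, J.~Ren and U.~Zannier,
Non-virtually abelian anisotropic linear groups are not boundedly generated, arXiv:2101.09386.

\bibitem{KM} M.~I. Kargapolov and Ju.~I. Merzljakov, {\it Fundamentals of the theory of groups},
Graduate Texts in Mathematics 62, Springer, 1979.

\bibitem{OV} A.~L. Onishchik and E.~B. Vinberg, {\it Lie groups and algebraic groups}, Springer, 1990.

\bibitem{Rib} J.~Rib\'on, Finite dimensional groups of local diffeomorphisms, arXiv:1606.02943.
Statement numbers refer to the version of June 2016.

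\bibitem{Rib2} J.~Rib\'on, Boundness of intersection numbers for actions by two-dimensional biholomorphisms,
arXiv:1806.04730.

\bibitem{Rob} D.~J.~S. Robinson, {\it A course in the theory of groups}, 2nd ed.,
Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{SY} A.~L. Seigal and S.~Yakovenko, Local dynamics of intersections: V.~I. Arnold's theorem revisited,
{\it Israel J. Math.} 201 (2014), 813--833.

\bibitem{SS} M.~Shub and D.~Sullivan, A remark on the Lefschetz fixed point formula for differentiable maps,
{\it Topology} 13 (1974), 189--191.

\end{thebibliography}
\end{document}
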